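# Exponential surface diffusion of entire graphs: large slope, unbounded curvature, the optimal convergence rate, and finite-time blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Gößwein and Katayama proved that the flow $V=\partial_s^2f(-\kappa)$ of a graph over $\mathbb R$ is global and asymptotically self-similar if the initial slope and curvature are small. We prove this in every dimension, assuming only that the slope is bounded and that a seminorm measuring the local oscillation of slope and curvature is small. The slope may be large, and for $f(r)=e^r$ the initial curvature may be unbounded. For bounded perturbations of a cone, the rescaled solution converges uniformly in space at the optimal rate $t^{-1/4}$. We also show that some condition on the curvature is necessary: for $f(r)=e^r$ there are smooth, arbitrarily $C^1$-small data with uniformly bounded curvature that become singular in finite time.

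## 1. Introduction and results

For $p\in\mathbb R^n$ put $\langle p\rangle=(1+|p|^2)^{1/2}$ and
$$g^{ij}=\delta_{ij}-p_ip_j/\langle p\rangle^2,\qquad A=\langle p\rangle g,\qquad B=g/\langle p\rangle .$$
The graph of $u$ has mean curvature $H=H[u]=B^{kl}(\nabla u)u_{kl}$. The flow $V=\Delta_\Gamma f(-H)$ reads
$$u_t=\operatorname{div}\big(A(\nabla u)\nabla f(-H[u])\big),\qquad u(\cdot,0)=u_0\ \text{ on }\mathbb R^n. \tag{1}$$
As in [GGK], we assume $f\in W^{4,\infty}_{\rm loc}(\mathbb R)$, $f'>0$ and $f'(0)=1$. The Gibbs–Thomson law gives $f(r)=e^r$. The *conventional* flow has $f(r)=r$.

By a *solution* we mean a classical solution such that $u(t)\to u_0$ uniformly as $t\to0$, and $u_t,\nabla u,\dots,\nabla^4u$ are continuous and bounded on each strip $\mathbb R^n\times[t_1,t_2]$ with $t_1>0$. Fix $\alpha\in(0,1)$. We call $u_0$ *regular* if $\nabla u_0\in C_b^{3+\alpha}$. We call $u$ *regular* if, in addition, $u-u_0\in C_b^{4+\alpha,1+\alpha/4}$ on compact time intervals containing $0$.

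### Previous results

- For nonlinear $f$, the best result we know is that of Giga–Gößwein–Katayama [GGK]. It assumes that $n=1$, that $u_0$ is regular, and that $\|u_0'\|_\infty+\|u_0''\|_\infty$ is small. The solution is then global. If $u_0$ is asymptotically conical, the rescaled solution converges locally uniformly, with no rate, to a self-similar solution of the conventional flow. Higher dimensions and uniform convergence are mentioned there but not carried out.
- For the conventional flow, Koch–Lamm [KL] proved global existence for small $\|\nabla u_0\|_\infty$. In that class, Du–Yip [DY] proved local convergence for bounded perturbations of a cone, and uniform convergence when the gradient of the perturbation also decays. Their theorems give no rate. Giga–Katayama [GK] treat a half-space with $\nabla u_0$ uniformly close to a constant.
- For the flat model $u_t=\Delta e^{-\Delta u}$, Chen–Hu–Nguyen [CHN] proved global existence for small $\|\Delta u_0\|_\infty$. The large-data solutions of Liu–Xu [LX] and Gao–Liu–Lu [GLL] allow $\Delta u$ to have a singular part. We know of no proof that smooth data actually become singular, for this model or for (1) with $f(r)=e^r$. For related lubrication equations, see the numerical and asymptotic study [B] and the recent paper [TF] on rupture for the thin-film equation.

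### New results

We first assume that, for some $\ell\ge0$,
$$|f''|\le \ell f'\quad\text{on }\mathbb R. \tag{2}$$
This holds with $\ell=1$ for $e^r$ and $\sinh r$, and with $\ell=0$ for the conventional flow. Put $P_r=e^{-r^4\Delta^2}$ and
$$[u_0]_\ell=\sup_{r>0}\ r(\ell+r)\,\|\nabla^3P_ru_0\|_\infty .$$
The derivatives of the kernel of $P_r$ are Schwartz functions of mean zero. Hence
$$[u_0]_\ell\le C_n\big([\nabla u_0]_{BMO}+\ell\,[\nabla^2u_0]_{BMO}\big). \tag{3}$$

**Theorem 1 (global existence).** Let $n\ge1$ and $L>0$. There are $\varepsilon_0,\eta_0,C>0$, depending only on $n$ and $L$, with the following property. Assume (2) and
$$\|\nabla u_0\|_\infty\le L,\qquad [u_0]_\ell\le\varepsilon\le\varepsilon_0 .$$
Then (1) has a global solution, and
$$\begin{aligned}&\|u(t)-u_0\|_\infty\le C\varepsilon(\ell+t^{1/4}),\quad \|\nabla u(t)\|_\infty\le C &&(t>0),\\ &\|\nabla^ku(t)\|_\infty\le C\varepsilon\, t^{(1-k)/4} &&(k=2,3,\ t\ge\ell^4).\end{aligned} \tag{4}$$
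It is the only solution with $N_\infty(u)\le\eta_0$, where $N_\infty$ is defined in (15). If $u_0$ is regular, it is the unique regular solution.

**Theorem 2 (large time behaviour).** Let $u$ be as in Theorem 1.

**(a)** Let $\|\nabla U_0\|_\infty\le L$ and $[U_0]_0\le\varepsilon$. Let $U$ be the solution of the conventional flow with datum $U_0$ given by Theorem 1. Suppose $|u_0-U_0|(x)\le\Omega(|x|)$, with $\Omega\geq0$ concave and nondecreasing. Then, for $k=0,1,2$ and $t>2\ell^4$,
$$|\nabla^k(u-U)(x,t)|\le C\,t^{-k/4}\big(\Omega(|x|+t^{1/4})+\varepsilon\ell\big). \tag{5}$$
For $k=0$ this holds for all $t\ge0$.

**(b)** Suppose $U_0(x)=\lim_{\lambda\to\infty}\lambda^{-1}u_0(\lambda x)$ exists. Then (a) applies to $U_0$, and $U(x,t)=t^{1/4}\Phi(t^{-1/4}x)$ is self-similar. Moreover
$$u^\lambda(x,t):=\lambda^{-1}u(\lambda x,\lambda^4t)\to U(x,t)$$
locally uniformly on $\mathbb R^n\times[0,\infty)$. If $u_0-U_0$ is bounded, then for $t>2\ell^4$
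$$\big\|t^{-1/4}u(t^{1/4}\,\cdot\,,t)-\Phi\big\|_{C^2_b(\mathbb R^n)}\le C\big(\|u_0-U_0\|_\infty+\varepsilon\ell\big)\,t^{-1/4}. \tag{6}$$

**(c)** In the setting of (6), suppose $f''(0)\ne0$ and $U_0$ is not linear. Then $\limsup_{t\to\infty}\|u(t)-U(t)\|_\infty>0$. Thus the left side of (6) is not $o(t^{-1/4})$ for any such solution.

One may take $U_0=u_0$ in (a). Linearizing the Gibbs–Thomson law therefore changes the solution by at most $C\varepsilon\ell$, everywhere and for all time.

**Corollary 3 (general $f$).** Do not assume (2). For all $L,M>0$ there is $\varepsilon_1=\varepsilon_1(n,f,L,M)>0$ such that (1) has a global solution whenever
$$\|\nabla u_0\|_\infty\le L,\qquad \|\nabla^2u_0\|_\infty\le M,\qquad [u_0]_1\le\varepsilon_1 .$$
The solution is regular if $u_0$ is. Estimate (4) and Theorem 2 hold with some $\ell=\ell(n,f,M)\geq 1$ and $\varepsilon=\ell[u_0]_1$.

By (3), Corollary 3 covers the small data of [GGK]. The following data on $\mathbb R$ lie outside their class, but satisfy Theorem 1 with $\ell=1$ when $\delta$ is small.

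- If $u_0'=L\sin(\delta\log(1+x^2))$, then $[u_0]_1\le CL\delta$ by (3). The slope takes every value in $[-L,L]$.
- If $u_0=\delta\sum_{j\ge0}4^{-j}\cos(2^jx)$, then $\|\partial_x^3P_ru_0\|_\infty\le\delta\sum_j2^je^{-16^jr^4}$, so $[u_0]_1\le C\delta$. The slope is nowhere differentiable.

**Theorem 4 (blow-up).** Let $n=1$ and $f(r)=e^r$. There is $M$ such that, for every $\delta>0$, there is a smooth periodic $u_0$ with
$$\|u_0\|_{C^1}\le\delta,\qquad \|u_0''\|_\infty\le M,$$
whose regular solution has maximal existence time $T\le\delta$. On $[0,T)$ one has $|u_x|\le\delta$ and $H\ge-M$, while
$$\limsup_{t\uparrow T}\ \max_x H(x,t)=+\infty .$$

Functions of one variable give the same result in every dimension. These data are small in every $C^{1,\gamma}$ with $\gamma<1$, and $[u_0]_1$ is bounded independently of $\delta$. So in Theorem 1, smallness of $[u_0]_1$ cannot be replaced by boundedness, however small the slope. For small $\delta$, the conventional flow from the same data is global by [KL].

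We do not treat large corner angles at infinity. For $n=1$ the two asymptotic slopes may be large, but they must be close to each other.

**Method.** For unbounded curvature, (1) is not uniformly parabolic. We handle this with an intrinsic length scale built from $u_0$, in the spirit of DiBenedetto's intrinsic scaling. We then freeze the coefficients at a point of space and evaluate Duhamel's formula at that point, as in [CHN]. Theorem 4 is proved by a separate argument: bounded dissipation allows $e^{-H}$ to degenerate at most quadratically, and for suitable data this contradicts a conservation law.

## 2. Local theory

We use the Schauder theorem [S]. Let $a^{ijkl}\in C_b^{\alpha,\alpha/4}(\mathbb R^n\times[0,T])$ be uniformly elliptic, and let $F\in C_b^{\alpha,\alpha/4}$. Then the problem $y_t+a^{ijkl}y_{ijkl}=F$, $y(0)=0$, has a unique solution in $C_b^{4+\alpha,1+\alpha/4}$, and $\|y\|_{4+\alpha}\le C\|F\|_\alpha$. The constant depends only on $n$, $\alpha$, the ellipticity, $\|a\|_\alpha$ and an upper bound for $T$.

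Equation (1) can be written as
$$u_t+a^{ijkl}u_{ijkl}=\mathcal B(\nabla u,\nabla^2u,\nabla^3u),\qquad a^{ijkl}=f'(-H)g^{ij}g^{kl}, \tag{7}$$
where $a$ and $\mathcal B$ are $C^{1,1}_{\rm loc}$ functions of their arguments.

**Lemma 5.** (a) A regular datum has a unique maximal regular solution. Its existence time is bounded below in terms of $\|\nabla u_0\|_{C^{3+\alpha}}$.

(b) Let $u$ be a regular solution on $[0,T)$, with $T<\infty$, and let $0\le t_0<t_1<T$. Suppose $|\nabla^ku|\le K$ on $[t_0,T)$ for $k=1,2,3$. Then $u-P_1u(t_0)$ is bounded in $C_b^{4+\alpha,1+\alpha/4}(\mathbb R^n\times[t_1,T))$ in terms of $n,\alpha,f,K,t_0,t_1,T$. In particular, $u$ extends beyond $T$.

*Proof.* (a) This is the argument of [GGK, Theorem 3.1]. Let $a_0$ be $a$ evaluated at $u_0$. Then $y=u-u_0$ must solve
$$y_t+a_0\nabla^4y=(a_0-a)\nabla^4y-a\nabla^4u_0+\mathcal B .$$
If $y(0)=0$ and $T\le1$, interpolation gives $\|\nabla^ky\|_\alpha\le CT^\gamma\|y\|_{4+\alpha}$ for $k\le3$ and some $\gamma>0$. So on each ball of such functions, the right side is a Lipschitz map into $C_b^{\alpha,\alpha/4}$ with constant $O(T^\gamma)$. The Schauder theorem and the contraction principle give existence and uniqueness.

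(b) By (1), $u_t$ is the divergence of a bounded field. Mollifying at scale $r$ gives, for $k\le2$,
$$|\nabla^ku(t)-\nabla^ku(s)|\le C(r+|t-s|r^{-k-1}).$$
Taking $r=|t-s|^{1/4}$ shows that $u,\nabla u,\nabla^2u$ are $\frac14$-Hölder in time. Hence $a$ is bounded in $C_b^{\alpha,\alpha/4}$, and it is uniformly elliptic.

Put $\psi=P_1u(t_0)$. Let $\chi(t)$ be a cutoff that vanishes near $t_0$ and equals $1$ for $t\ge t_1$. Then $y=\chi(u-\psi)$ solves
$$y_t+a\nabla^4y=\chi\mathcal B+\chi'(u-\psi)-\chi a\nabla^4\psi .$$
Since $\mathcal B$ is Lipschitz on bounded sets, the right side has $\alpha$-norm at most $C(1+\|\nabla^3y\|_\alpha)$. Since $\nabla^3y$ is bounded, $\|\nabla^3y\|_\alpha\le\theta\|y\|_{4+\alpha}+C_\theta$ for every $\theta>0$. Apply the Schauder theorem on $[t_0,T']$, absorb the small term, and let $T'\uparrow T$. ∎

## 3. The intrinsic scale

In Sections 3–5, constants depend only on $n$ and $L$ unless stated otherwise, and $\varepsilon_0$ is decreased when necessary. Put
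$$h(r)=\frac1{r(\ell+r)},\qquad w(x,r)=P_ru_0(x),\qquad \phi(H)=f(0)-f(-H).$$
We often use
$$rh\le h^{1/2}\le 1/r,\qquad \ell rh\le1. \tag{8}$$

### The mollified datum

The semigroup property and the identity $\partial_rw=-4r^3\Delta^2w$ give
$$|\nabla w|\le C,\qquad |\nabla^kw|\le C_k\varepsilon r^{3-k}h\ \ (k\ge3),\qquad |\partial_r\nabla^kw|\le C_k\varepsilon r^{2-k}h\ \ (k\ge0). \tag{9}$$
For $k=0$, integrate the last bound over $(0,r)$, using that $r^2h$ is nondecreasing. For $k=2$, integrate it over $(r,\infty)$, using $|\nabla^2w|\le C/r\to0$ and
$$\int_r^\infty h=\ell^{-1}\log(1+\ell/r)\le h(r)^{1/2}.$$
(For $\ell=0$ the integral equals $1/r=h^{1/2}$.) We obtain
$$|w-u_0|\le C\varepsilon r^3h,\qquad |\nabla^2w|\le C\varepsilon h^{1/2},\qquad \ell|\nabla^2w|\le C\varepsilon\log(1+\ell/r). \tag{10}$$

Let $m(x,r)=\phi'\big(H[w(\cdot,r)](x)\big)$. By (8)–(10), $|\nabla_{x,r}H[w]|\le C\varepsilon h$. By (2), $\log\phi'$ is $\ell$-Lipschitz, and it vanishes at $0$. Therefore
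$$|\nabla_{x,r}\log m|\le C\varepsilon/r,\qquad |\log m|\le C\varepsilon\log(1+\ell/r). \tag{11}$$

### Definition of the scale

By (11), the derivative of $\log(r^4/m(x,r))$ with respect to $\log r$ lies in $[3,5]$. So there are unique functions $\rho,\mu>0$ of $(x,t)$ with
$$\rho^4=t\mu,\qquad \mu(x,t)=m(x,\rho(x,t)). \tag{12}$$
They are $C^1$, and $\frac15\le t\,\partial_t\log\rho\le\frac13$.

Again by (11), $(1+\ell/\rho)^{-1}\le\rho^4/t\le1+\ell/\rho$. This has three consequences, each uniform in $x$ and $u_0$:

- $\rho\to0$ as $t\to0$;
- $\rho$ and $1/\rho$ are bounded for $t$ in compact subsets of $(0,\infty)$;
- $\rho\asymp t^{1/4}$ for $t\ge\ell^4$.

Given a base point $(x,t)$ and a point $(y,s)$ with $0<s\le t$, we always write
$$r=\rho(x,t),\qquad \sigma=s/t,\qquad \zeta=1+|y-x|/r .$$
We claim that $\mu$ varies slowly:
$$(\zeta/\sigma)^{-1/10}\le\frac{\mu(y,s)}{\mu(x,t)}\le(\zeta/\sigma)^{1/10}. \tag{13}$$
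Let $q$ be the logarithm of this quotient, and let $r'=\rho(y,s)$. Integrating (11) along the polygonal path $(x,r)\to(x,r\zeta)\to(y,r\zeta)\to(y,r')$ gives
$$|q|\le C\varepsilon\big(\log\zeta+|\log(r'/r)|\big).$$
Since $4\log(r'/r)=\log\sigma+q$, it follows that $|q|\le C\varepsilon\log(\zeta/\sigma)$. This proves (13).

From (13) and $\rho^4=t\mu$ we get, at every point $(y',s)$ with $|y'-x|\le|y-x|$,
$$\frac\mu\rho\le\frac{\mu(x,t)}r\,\sigma^{-1/4}(\zeta/\sigma)^{3/40},\qquad \frac{r^2}{\rho^2}\le\sigma^{-1/2}(\zeta/\sigma)^{1/20},\qquad \rho\le r\zeta. \tag{14}$$
The second bound also holds for $h(\rho)/h(r)$, because $h(\rho)/h(r)\le\max(1,r^2/\rho^2)$. The factors involving $\sigma$ and $\zeta$ in the first two bounds have product at most $\sigma^{-7/8}\zeta$.

### The solution class

For $T\in(0,\infty]$ define
$$N_T(u)=\sup_{x\in\mathbb R^n,\ 0<t<T}\ \max_{0\le k\le3}\frac{|\nabla^ku(x,t)-(\nabla^kw)(x,\rho)|}{\rho^{3-k}h(\rho)},\qquad\rho=\rho(x,t). \tag{15}$$

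**Lemma 6.** Let $u$ be any function, $C^3$ in $x$, with $N_T(u)+\varepsilon\le\eta\le1$. Write $H=H[u]$ and $h=h(\rho)$. Then, for $t<T$,
$$|\nabla u|\le C,\qquad|\nabla^2u|\le C\eta h^{1/2},\qquad|\nabla^3u|+|\nabla H|\le C\eta h, \tag{16}$$
$$C^{-1}\mu\le\phi'(H)\le C\mu,\qquad|\phi(H)|+|\nabla(\phi'(H))|\le C\eta\mu/\rho. \tag{17}$$

*Proof.* Estimate (16) follows from (8)–(10) and (15). In the same way, $|H-H[w]|\le C\eta\rho h$, so $\ell|H-H[w]|\le C$. This gives $\phi'(H)\asymp\mu$. By (2) and (8),
$$|\nabla(\phi'(H))|\le C\ell\mu\eta h\le C\eta\mu/\rho .$$
By (10), $e^{\ell|H|}\le C(1+\ell/\rho)^{1/2}=C/(\rho h^{1/2})$. Hence (2) gives
$$|\phi(H)|\le|H|\,e^{\ell|H|}\phi'(H)\le C\eta\mu/\rho.\qquad∎$$

### Frozen kernels

Let $\mu>0$ be any continuous function satisfying (13) with $\rho=(t\mu)^{1/4}$. Let $a$ be continuous, with
$$|a|\le C\mu,\qquad a^{ijkl}\xi_i\xi_j\xi_k\xi_l\ge C^{-1}\mu|\xi|^4. \tag{18}$$
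Fix $(x,t)$. For $0\le s<t$ define $K_s$ by
$$\widehat K_s(\xi)=\exp\Big(-\int_s^ta^{ijkl}(x,\tau)\xi_i\xi_j\xi_k\xi_l\,d\tau\Big).$$
Then $\int K_s=1$, and the moments of $K_s$ of orders $1,2,3$ vanish.

By (13), $\int_s^t\mu(x,\tau)\,d\tau\asymp r_s^4$, where $r_s=r(1-\sigma)^{1/4}$. So the functions $r_s^nK_s(r_s\,\cdot)$ lie in a fixed bounded subset of the Schwartz space. Hence
$$\int|x-y|^i\,|\nabla^jK_s(x-y)|\,\zeta^2\,dy\le C_{ij}\,r_s^{\,i-j}. \tag{19}$$
For $0\le j\le3$ we have $\int_0^1(1-\sigma)^{-j/4}\sigma^{-7/8}d\sigma<\infty$. Therefore
$$\int_0^t\!\!\int\Big(|\nabla^jK_s(x-y)|+|x-y|\,|\nabla^{j+1}K_s(x-y)|\Big)\sigma^{-7/8}\zeta^2\,dy\,ds\le Ct\,r^{-j}. \tag{20}$$

Finally, let $z$ have the regularity of a solution, and put
$$\mathcal S(y,s)=\partial_sz(y,s)+a^{ijkl}(x,s)z_{ijkl}(y,s).$$
Differentiating $\nabla^kK_s*z(s)$ in $s$ gives, for $k\le3$,
$$\nabla^kz(x,t)=(\nabla^kK_0*z(0))(x)+\int_0^t(\nabla^kK_s*\mathcal S(s))(x)\,ds. \tag{21}$$
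A priori the integral is improper. In both applications below it converges absolutely by (20).

## 4. Global existence

**Step 1: an a priori estimate.** Let $u$ be a solution with $\eta:=N_T(u)+\varepsilon\le1$. Write (1) as
$$u_t=-\partial_i(a^{ijkl}u_{jkl}+b^i),\qquad b^i=\phi'(H)A^{ij}\,\partial_{p_m}B^{kl}\,u_{jm}u_{kl},$$
with $a$ as in (7). By Lemma 6 and (8), condition (18) holds, and
$$|\nabla a|\le C\eta\mu/\rho,\qquad|\nabla b|\le C\eta^2\mu h(\rho)/\rho .$$

Fix $(x,t)$ with $t<T$. Formula (21) holds for $z=u$ with $\mathcal S=-\partial_iR^i$, where
$$R^i(y,s)=\big(a^{ijkl}(y,s)-a^{ijkl}(x,s)\big)u_{jkl}(y,s)+b^i(y,s)-b^i(x,s).$$
The mean value theorem, (14) and (16) give
$$|R(y,s)|\le C\eta^2\,\frac{\mu(x,t)h(r)}r\,|y-x|\,\sigma^{-7/8}\zeta .$$
Move $\partial_i$ onto the kernel and apply (20) with $j=k$. Since $t\mu(x,t)=r^4$, the integral in (21) is at most $C\eta^2r^{3-k}h(r)$ in absolute value.

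For the initial term, put $w=w(\cdot,r)$ and write
$$\nabla^kK_0*u_0-\nabla^kw=\nabla^kK_0*(u_0-w)+(K_0*\nabla^kw-\nabla^kw).$$
The first summand is at most $C\varepsilon r^{3-k}h(r)$, by (10) and (19). The second has the same bound. For $k=3$ this follows directly from $|\nabla^3w|\le\varepsilon h(r)$. For $k\le2$, expand $\nabla^kw$ by Taylor's formula to order $2-k$ and use the vanishing moments of $K_0$.

We have shown that
$$N_T(u)\le C_1\varepsilon+C_1(N_T(u)+\varepsilon)^2\qquad\text{whenever }N_T(u)+\varepsilon\le1. \tag{22}$$

**Step 2: regular data.** Let $u$ be the maximal regular solution. The quotient in (15) is continuous in $t>0$, uniformly in $x$.

Since $\nabla^2u_0$ is bounded, we have $\mu\asymp1$, with constants that depend on $u_0$. By regularity, both $\nabla^k(u(t)-u_0)$ and $(\nabla^kw)(x,\rho)-\nabla^ku_0(x)$ are $O(t^{(4-k)/4})$. So the quotient in (15) is $O(\rho/h(\rho))$ as $t\to0$. Thus $N_T(u)$ is continuous in $T$ and tends to $0$ as $T\to0$.

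For small $\varepsilon_0$, (22) now gives $N_T(u)\le2C_1\varepsilon$ on the whole existence interval. By (16) and Lemma 5(b), the solution is global.

**Step 3: general data.** Convolve $u_0$ with nonnegative mollifiers. This gives regular data $u_0^j\to u_0$, uniformly, with the same $L$ and $\varepsilon$. The corresponding $w^j$ converge to $w$ with all derivatives, uniformly for $r$ bounded away from $0$. Hence $\rho^j\to\rho$.

By (10) and (15), $|u^j-u_0^j|\le C\varepsilon\rho^j$. By (16), $\nabla u^j,\nabla^2u^j,\nabla^3u^j$ are bounded on compact time intervals in $(0,\infty)$, uniformly in $j$. Lemma 5(b) and the Arzelà–Ascoli theorem give a limit $u$ that solves the equation for $t>0$ and satisfies
$$N_\infty(u)\le2C_1\varepsilon,\qquad|u-u_0|\le C\varepsilon\rho. \tag{23}$$
In particular $u(t)\to u_0$ uniformly. Estimate (4) follows from (16), (23) and the properties of $\rho$. This proves Theorem 1, except for uniqueness in the class $N_\infty\le\eta_0$.

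## 5. Uniqueness and large time behaviour

**Lemma 7.** Let $\mu$, $\rho=(t\mu)^{1/4}$ and $a$ satisfy (13) and (18). Let $\Omega>0$ be concave and nondecreasing on $[0,\infty)$, and put $W=\Omega(|x|+\rho)$. Let $z$ have the regularity of a solution and satisfy, in distributions,
$$z_t=-\partial_i\partial_j\big(a^{ijkl}z_{kl}+b^{ijk}z_k+F^{ij}\big)+\partial_i\big(c^{ikl}z_{kl}+d^{ik}z_k+G^i\big). \tag{24}$$
Assume that
$$\rho\,(|\nabla a|+|b|+|c|)+\rho^2(|\nabla b|+|d|)\le C\eta\mu, \tag{25}$$
$$|\nabla F|+|G|\le\mu W/\rho^3,\qquad|z(x,0)|\le\Omega(|x|),$$
and that
$$Z:=\sup_{x,\ 0<t<T}\ \max_{k\le2}\ \rho^k|\nabla^kz|/W<\infty .$$
If $\eta$ is small enough, then $Z\le C$. Neither the threshold for $\eta$ nor $C$ depends on $T$ or $\Omega$.

*Proof.* Fix $(x,t)$. Formula (21) holds with $\mathcal S=-\partial_i\partial_jR^{ij}+\partial_iS^i$, where $S=c\nabla^2z+d\nabla z+G$ and
$$R(y,s)=(a(y,s)-a(x,s))\nabla^2z(y,s)+(b\nabla z+F)(y,s)-(b\nabla z+F)(x,s).$$
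By (14) and concavity, $W(y',s)\le2\zeta W(x,t)$ whenever $|y'-x|\le|y-x|$. So (14) and the hypotheses give
$$\frac{|R(y,s)|}{|y-x|}+|S(y,s)|\le C(\eta Z+1)\,\frac{\mu(x,t)W(x,t)}{r^3}\,\sigma^{-7/8}\zeta^2 .$$
Let $k\le2$. By (20) with $j=k+1$, the integral in (21) is at most $C(\eta Z+1)r^{-k}W(x,t)$. By (19), the initial term is at most $Cr^{-k}W(x,t)$. Hence $Z\le C+C\eta Z$. ∎

To apply the lemma, write (1) as $u_t=-\partial_i\partial_j\mathcal F^{ij}+\partial_i\mathcal G^i$, where, with $p=\nabla u$ and $q=\nabla^2u$,
$$\mathcal F^{ij}=A^{ij}(p)\,\phi(H),\qquad\mathcal G^i=\partial_{p_k}A^{ij}(p)\,q_{jk}\,\phi(H). \tag{26}$$
The difference $z=u-\tilde u$ of two solutions satisfies (24) with $F=G=0$. The coefficients $a,b,c,d$ are the averages of $\mathcal F_q,\mathcal F_p,\mathcal G_q,\mathcal G_p$ along $\theta u+(1-\theta)\tilde u$, $0\le\theta\le1$. These derivatives have the following form:

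- $\mathcal F_q=\phi'(H)\,g\otimes g$;
- the entries of $\mathcal F_p$ and $\mathcal G_q$ are sums of terms $\Gamma(p)\phi(H)$ and $\Gamma(p)\phi'(H)q_{kl}$, with $\Gamma$ smooth;
- the entries of $\mathcal G_p$ are sums of such terms, each multiplied by one more entry of $q$.

Consequently, **(18) and (25) hold whenever all convex combinations of $u$ and $\tilde u$ satisfy (16) and (17).**

**Uniqueness in Theorem 1.** Let $u,\tilde u$ be solutions with $N_\infty\le\eta_0$, and take $\varepsilon_0\le\eta_0/(1+2C_1)$. Their convex combinations also have $N_\infty\le\eta_0$, so Lemma 6 applies to them with $\eta=2\eta_0$. Moreover $\rho^k|\nabla^kz|\le2\eta_0\rho$, which is bounded on bounded time intervals. For small $\eta_0$, Lemma 7 therefore applies with $\Omega$ equal to any positive constant. Letting this constant tend to $0$ gives $z=0$. ∎

**Proof of Theorem 2(a).** Replace $u$ and $U$ by their time translates $u(\cdot,t+\ell^4)$ and $U(\cdot,t+\ell^4)$, and put $z=u-U$. We regard $u$ as a forced solution of the conventional flow. Then $z$ satisfies (24), with the coefficients of the conventional flow and with
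$$F^{ij}=A^{ij}(\nabla u)\big(\phi(H)-H\big),\qquad G^i=\partial_j\big(A^{ij}(\nabla u)\big)\big(\phi(H)-H\big),\qquad H=H[u].$$

Take $\mu=1$ and $\rho=t^{1/4}$. By (4), the convex combinations of $u$ and $U$ satisfy (16) and (17) for the conventional flow, with $h=\rho^{-2}$ and $\eta=\varepsilon$. So (18) and (25) hold.

By (4) we also have $\ell|H|\le C$. Hence (2) gives $|\phi'(H)-1|\le C\ell|H|$ and $|\phi(H)-H|\le C\ell H^2$. Using (4) again,
$$|\nabla F|+|G|\le C\ell\varepsilon^2t^{-3/4},\qquad|z(x,0)|\le\Omega(|x|)+C\varepsilon\ell .$$

Apply Lemma 7 with the weight $\Omega+C\varepsilon\ell+\delta$, where $\delta>0$. By (4), $Z$ is finite for each finite $T$. Let $\delta\to0$ and undo the translation. This gives (5) for $t>2\ell^4$. For $k=0$ and $t\le2\ell^4$, (5) follows directly from (4). ∎

**Proof of Theorem 2(b).** The limit defining $U_0$ is locally uniform, since $u_0$ is Lipschitz. Thus $U_0$ is $L$-Lipschitz and positively homogeneous of degree one, and $|u_0-U_0|=o(|x|)$. The seminorm $[\,\cdot\,]_0$ is scale invariant, so dominated convergence gives $[U_0]_0\le[u_0]_0\le\varepsilon$.

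For the conventional flow with datum $U_0$, both the equation and the quantity (15) are invariant under $U\mapsto U^\lambda$. By uniqueness, $U$ is self-similar.

Define
$$\Omega(s)=\inf_{\beta>0}\Big(\beta s+\sup_x\big(|u_0-U_0|(x)-\beta|x|\big)\Big).$$
This function is admissible in (a), and $\Omega(s)=o(s)$. By (5),
$$|u^\lambda-U|(x,t)\le C\lambda^{-1}\big(\Omega(\lambda|x|+\lambda t^{1/4})+\varepsilon\ell\big),$$
which tends to $0$ locally uniformly. Estimate (6) is (5) with constant $\Omega$. ∎

**Proof of Theorem 2(c).** Suppose that $\|u(t)-U(t)\|_\infty\to0$. On $\mathbb R^n\times[1,2]$ put $z_\lambda=\lambda(u^\lambda-U)$. Then $z_\lambda\to0$ uniformly. By (5), $\nabla z_\lambda$ and $\nabla^2z_\lambda$ are bounded, so they tend to $0$ weakly-$*$ in $L^\infty$.

The function $u^\lambda$ solves (1) with $\phi$ replaced by $\phi_\lambda(H)=\lambda\phi(H/\lambda)$. By Taylor's formula,
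$$\lambda\big(\phi_\lambda(H[u^\lambda])-H[u^\lambda]\big)\to\tfrac12\phi''(0)\,H[U]^2\quad\text{uniformly}.$$
Let $\mathcal F_0,\mathcal G_0$ denote (26) for the conventional flow. Then
$$\lambda\big(\mathcal F_0[u^\lambda]-\mathcal F_0[U]\big)=\partial_p\mathcal F_0[U]\,\nabla z_\lambda+\partial_q\mathcal F_0[U]\,\nabla^2z_\lambda+O(1/\lambda),$$
which tends to $0$ weakly-$*$. The same holds for $\mathcal G_0$.

Subtract the equations for $u^\lambda$ and $U$, multiply by $\lambda$, and pass to the limit in distributions. Since $\phi''(0)\ne0$, we obtain
$$\operatorname{div}\big(A(\nabla U)\nabla(H[U]^2)\big)=0 .$$
By continuity, this holds weakly on $\mathbb R^n$ for each $t\in[1,2]$.

Bounded entire weak solutions of a uniformly elliptic equation in divergence form are constant [M]. So $H[U]$ is constant in $x$. It is the divergence of a bounded field, so it is zero. Thus $U_t=0$ on $[1,2]$, and by self-similarity for all $t>0$. Then $U_0=U(\cdot,1)$ is homogeneous and differentiable at $0$, hence linear. This is a contradiction. ∎

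**Proof of Corollary 3.** Let $c_n$ be the $L^1$ norm of the kernel of $P_1$, and put $M'=\sqrt n\,(c_nM+1)$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $[-M',M']$. Define $\tilde f$ by $\tilde f(0)=f(0)$ and $\tilde f'=\exp(\chi\log f')$.

Then $\tilde f=f$ near $[-M',M']$, and $\tilde f$ satisfies (2) with some $\ell\ge1$. Also $[u_0]_\ell\le\varepsilon:=\ell[u_0]_1$. For small $\varepsilon_1$, Theorems 1 and 2 apply to $\tilde f$. By (8), (15) and (23),
$$|\nabla^2u|\le c_nM+C\varepsilon/\ell\le c_nM+1 .$$
So $|H|\le M'$, and $u$ solves (1) with the original $f$. ∎

## 6. Finite-time blow-up

The notation in this section is independent of Sections 3–5. Integrals are over $\mathbb T=\mathbb R/2\pi\mathbb Z$ unless indicated, a bar denotes the mean over $\mathbb T$, and $C$ denotes absolute constants. For smooth $v$ on $\mathbb T$ put
$$E(v)=\int(v''-\cos y)^2\,dy,\qquad D(v)=\int v\,(v'''')^2\,dy .$$

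### A static lemma

**Lemma 8.** Let $v>0$ be smooth on $\mathbb T$, with $E(v)\le1$.

(a) $\int(v')^2/v\le C$ and $\|v''\|_\infty^2\le C(1+D(v)^{1/2})$.

(b) For every $K>0$ there are $\beta\in(0,1)$ and $C_K>0$, depending only on $K$, such that
$$E(v)\le\beta\ \text{ and }\ D(v)\le K\quad\Longrightarrow\quad\overline{\log v}\ge-C_K .$$

*Proof.* (a) Integration by parts gives $\int(v')^4/v^2=3\int(v')^2v''/v$. By Cauchy–Schwarz we get the standard inequality
$$\int(v')^4/v^2\le9\int(v'')^2\le C,$$
which implies the first bound. Define
$$Q=(v'')^2-2v'v''',\qquad\text{so that}\qquad Q'=-2v'v'''' .$$
For every interval $I$,
$$\operatorname{osc}_IQ\le2D^{1/2}\Big(\int_I(v')^2/v\Big)^{1/2}\le CD^{1/2}|I|^{1/4}. \tag{27}$$
Also $\int Q=3\int(v'')^2\le C$. At an extremum of $v''$ we have $Q=(v'')^2$. These facts give the second bound.

(b) Fix $a\in(0,1)$, depending only on $K$, so small that $24aK<1$ and that (27) gives $\operatorname{osc}_{[-a,a]}Q\le\frac14$.

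*Step 1: $Q\ge\frac12$ on $[-a,a]$.* Since $v'$ has mean zero, both $v'-\sin y$ and $v-\min v-(1-\cos y)$ are $O(\beta^{1/2})$ uniformly. So, for small $\beta$,
$$v'(-a)<0<v'(a),\qquad v\ge\tfrac12(1-\cos a)\ \text{ on }J=[a,2\pi-a]. \tag{28}$$
As $D\le K$, the function $v''-\cos y$ is bounded in $H^2(J)$ in terms of $K$. Its $L^2$ norm is at most $\beta^{1/2}$. By interpolation it tends to $0$ in $C^1(J)$ as $\beta\to0$, uniformly in $v$. Hence $Q(a)\to\cos^2a+2\sin^2a\ge1$. Fix $\beta$ so small that (28) holds and $Q(a)\ge\frac34$. Then $Q\ge\frac12$ on $[-a,a]$.

*Step 2: if $v'$ has no zero in the interior of an interval $I\subset[-a,a]$, then*
$$\int_I|v'|\ge|I|^2/24. \tag{29}$$
Let $g=|v'|^{1/2}$ and $m=\sup_Ig$. In the interior of $I$,
$$g''=-\frac Q{4g^3}\le-\frac1{8m^3}.$$
Since $g\ge0$ at the endpoints, its value at the midpoint is at least $|I|^2/(64m^3)$. Hence $m^2\ge|I|/8$. By concavity, $g$ lies above a tent function of height $m$ over $I$. So $\int_Ig^2\ge m^2|I|/3$, which gives (29).

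*Step 3: $v$ has exactly one critical point in $[-a,a]$.* At each such point, $(v'')^2=Q\ge\frac12$. So there are finitely many, and minima and maxima alternate. By (28) there is at least one, and the first and last are minima.

Suppose there is more than one. Then there are consecutive critical points $y_1<y_2<y_3$ with
$$v''(y_1)\ge2^{-1/2},\qquad v''(y_2)\le-2^{-1/2},\qquad v''(y_3)\ge2^{-1/2}.$$
Put $d(y)=y-y_1$ on $[y_1,y_2]$ and $d(y)=y_3-y$ on $(y_2,y_3]$. By (29) and $v>0$, we have $v\ge d^2/24$ on $[y_1,y_3]$.

Let $G$ be the Dirichlet Green function of $-\partial_y^2$ on $[y_1,y_3]$ with pole $y_2$. It satisfies $0\le G\le d$. Comparing $v''(y_2)$ with the linear interpolant of $v''(y_1)$ and $v''(y_3)$ gives
$$\sqrt2\le\int_{y_1}^{y_3}G\,|v''''|\le\sqrt{24}\int_{-a}^a\sqrt v\,|v''''|\le\sqrt{48aK}.$$
This contradicts $24aK<1$.

*Conclusion.* Let $y_0$ be the unique critical point in $[-a,a]$. It is a minimum, so (29) gives $v\ge(y-y_0)^2/24$ on $[-a,a]$. Together with (28), this bounds $\overline{\log v}$ from below. ∎

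### The flow in normalized arclength

Let $f(r)=e^r$, and let $u_0$ be smooth, even and periodic. Let $u$ be the maximal regular solution, defined on $[0,T)$. It is even and periodic by uniqueness, and smooth by the usual Schauder bootstrap. Write $\kappa=H$, let $s$ be arclength, and let $\theta=\arctan u_x$. Then $\kappa=\theta_s$ and $V=(e^{-\kappa})_{ss}$.

Let $2\pi R(t)$ be the length of one period. Parametrize the curve by $y=s/R(t)$, with $y=0$ at $x=0$. The tangential velocity $S$ of this parametrization is $2\pi$-periodic, and it vanishes at $y=0$ by symmetry. The standard evolution formulas are
$$\dot R/R=S_s-\kappa V,\qquad\kappa_t=V_{ss}+\kappa^2V+S\kappa_s .$$
Taking the mean of the first gives
$$\dot R/R=-\overline{\kappa V}=-\overline{e^{-\kappa}\kappa_s^2}\le0,\qquad S=R\int_0^y(\kappa V-\overline{\kappa V})\,dy .$$

For a constant $c\ge1$ put
$$v=e^{-\kappa}/c,\qquad\tau=c\int_0^tR^{-4}\,dt .$$
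With primes denoting $y$-derivatives, we have $V=cR^{-2}v''$. The equation for $\kappa$ becomes
$$v_\tau=-vv''''+R^2\big(\Theta v'-\kappa^2vv''\big),\qquad\Theta=\int_0^y\big(\kappa v''-\overline{\kappa v''}\big)\,dy. \tag{30}$$
Since $\theta$ is periodic, $\bar\kappa=0$. This gives the conservation law
$$\overline{\log v}=-\log c. \tag{31}$$

**Lemma 9.** There is an absolute constant $K_0$ with the following property. If $R(0)$ is small enough, depending only on $c$, then at every time at which $E(v)\le1$,
$$\frac{dE}{d\tau}\le-\frac12D+K_0 .$$

*Proof.* By (31), $\min v\le1$. Since $E\le1$, it follows that $v\le C_0$ for an absolute constant $C_0$. As $\kappa=-\log(cv)$ has mean zero,
$$\kappa\ge-\log(cC_0),\qquad\int|\kappa|\le C(c),\qquad\kappa^4v\le C(c). \tag{32}$$
Put
$$X=\sqrt v\,v'''',\qquad Y=\sqrt v\cos y,\qquad Z=R^2\big(\Theta v'/\sqrt v-\kappa^2\sqrt v\,v''\big).$$
Then $v_\tau=-\sqrt v\,(X-Z)$. Using $2X(Z-Y)\le X^2+(Z-Y)^2$, we get
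$$\frac{dE}{d\tau}=2\int(v''''+\cos y)\,v_\tau=-2\int(X+Y)(X-Z)\le-D+\int Y^2+\int Z^2 .$$
Here $\int Y^2\le2\pi C_0$. By (32), $\|\Theta\|_\infty\le C(c)\|v''\|_\infty$. So Lemma 8(a) and (32) give
$$\int Z^2\le C(c)R(0)^4(1+D).$$
If $C(c)R(0)^4\le\frac12$, the claim holds with $K_0=2\pi C_0+1$. ∎

### Proof of Theorem 4

**Constants.** Put $K=2K_0+2$, take $\beta$ and $C_K$ from Lemma 8(b), and put $\tau_0=\beta/(K_0+1)$. All of these are absolute constants.

**The initial curvature.** Let $0\le\chi\le1$ be an even smooth cutoff, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For small $b>0$ define
$$\psi(y)=(1-\cos y)\big(1-\chi(y/b)\big),\qquad|y|\le\pi .$$
The function $\psi''-\cos y$ is bounded uniformly in $b$ and supported in $|y|\le2b$. So we can fix $b$ with $E(\psi)\le\tau_0$.

Since $\psi$ vanishes on $[-b,b]$, we can fix $\epsilon'>0$ so small that $v_0=\psi+\epsilon'$ satisfies
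$$E(v_0)\le\tau_0,\qquad\overline{\log v_0}<-C_K. \tag{33}$$
Put $c=\exp(-\overline{\log v_0})>1$ and $\kappa_0=-\log(cv_0)$. Then $\kappa_0$ is a fixed smooth even function on $\mathbb T$ with mean zero.

**The initial curve.** For small $R_0>0$, take the curve through the origin with arclength $s=R_0y$ and tangent angle $\theta_0(y)=R_0\int_0^y\kappa_0$. This angle is odd, periodic and $O(R_0)$. So the curve is the graph of a smooth, even, periodic function $u_0$, with
$$\|u_0\|_{C^1}=O(R_0),\qquad\|u_0''\|_\infty\le2\|\kappa_0\|_\infty .$$
Its solution has $R(0)=R_0$ and $v(\cdot,0)=v_0$. Take $R_0$ small enough for Lemma 9.

**The existence time is finite.** By Lemma 9 and continuity, as long as the solution exists and $\tau\le\tau_0$,
$$E(\tau)+\frac12\int_0^\tau D\,d\tau'\le\tau_0+K_0\tau\le\beta<1. \tag{34}$$
Suppose the solution reached $\tau=\tau_0$. Then $\int_0^{\tau_0}D\le2\beta=K\tau_0$. So at some time both $D\le K$ and $E\le\beta$. At that time Lemma 8(b) gives $\overline{\log v}\ge-C_K$, which contradicts (31) and (33).

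Hence $\tau<\tau_0$ on all of $[0,T)$. Since $\tau\ge t/R_0^4$, we conclude that $T\le\tau_0R_0^4$.

**The curvature blows up.** By (34), the bounds (32) hold on $[0,T)$. So $\kappa\ge-\log(cC_0)$ and
$$|\theta|\le R\int|\kappa|\le C(c)R_0 .$$
Suppose $\kappa$ were bounded above on $[0,T)$. Then $v$ would be bounded away from $0$. Also $v'$ is bounded by (34), and $2\pi R$ is at least the period of $u_0$. So $\kappa_s=-v'/(Rv)$ would be bounded, and with it $u_x$, $u_{xx}$ and $u_{xxx}$. Lemma 5(b) would then extend the solution beyond $T$, a contradiction.

The theorem follows with $M=\max\{2\|\kappa_0\|_\infty,\log(cC_0)\}$, by taking $R_0$ small in terms of $\delta$. ∎

**Remark.** The proof also gives finite-time breakdown for the flat model $u_t=(e^{-u_{xx}})_{xx}$ on $\mathbb T$. Take $u_0''=\kappa_0$. Then $v=e^{-u_{xx}}/c$ satisfies (31), and it satisfies (30) with $R=0$ and $\tau=ct$. So no smooth solution exists on $[0,\tau_0/c]$.
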